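# Truthful Approximation of the Nash Social Welfare Requires Waste

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divisible goods are to be shared among $n$ agents with private additive valuations, and an allocation is judged by its Nash social welfare (NSW). The Partial Allocation mechanism of Cole, Gkatzelis, and Goel is truthful and $e$-approximate, but it discards goods. Brânzei, Gkatzelis, and Mehta showed that two market mechanisms that discard nothing are $2$-approximate at Nash equilibrium. They asked whether a truthful, non-wasteful mechanism can also approximate the NSW well.

We prove that it cannot. Among truthful mechanisms that give every desired good entirely to agents who desire it, the optimal approximation ratio is exactly $n$, the ratio of equal division. The lower bound allows randomization and even payments. It follows from a structural property of all such mechanisms: once the reports are smoothed, an agent's utility contains no interaction among $n$ or more of her values.

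We also measure how much waste is needed. If an $\eta$ fraction of each good may be wasted, the optimal ratio for large $n$ is $(\log(1/\eta))^{\Theta(1)}$. If goods must be handed out but may go to agents who do not want them, a ratio of $e+o(1)$ is achievable.

## 1 Introduction

A rule for dividing resources should be fair, should put the resources to use, and should work when the participants' preferences are private. The *Nash social welfare*, the geometric mean of the agents' values, is a standard way to combine the first two demands. For additive valuations, it is maximized by the equilibrium of a Fisher market with equal budgets [8]. Computing that equilibrium requires the valuations, however, and agents can gain by misreporting them.

Two responses to this difficulty are known. The first is to deter misreporting with penalties. The Partial Allocation mechanism [7] withholds part of each agent's equilibrium bundle. This makes truth-telling a dominant strategy and leaves every agent at least $1/e$ of her equilibrium value. The withheld goods are thrown away.

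The second response is to allow manipulation and bound its effect. Brânzei, Gkatzelis, and Mehta [3] proved that, for additive valuations, the Nash equilibria of the Fisher market mechanism and of Trading Post are within a factor of $2$ of the optimal NSW. Nothing is thrown away, but the guarantee depends on the agents reaching an equilibrium. Their paper ends by asking whether the two advantages can be combined:

> *Can a truthful mechanism approximate the Nash social welfare without wasting goods? If not, how much must it waste?*

Waste is not formally defined in [3], and it has two natural readings. A mechanism is *complete* if it hands out everything. It is *non-wasteful* if every good that somebody wants goes entirely to agents who want it. The second is the definition used in truthful cake cutting [13]. It recognizes that giving a good to an agent who has no use for it is the same as discarding it. We settle the question for additive valuations under both readings.

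### 1.1 Our Results

Completeness is easy to obtain. An agent whose report is ignored can take the leftovers of Partial Allocation, and this gives a ratio of $en/(n-1)$ (Theorem 4.1). Our main result is that actually avoiding waste rules out every nontrivial guarantee.

**Theorem** (informal). *The optimal approximation ratio of truthful non-wasteful mechanisms is exactly $n$. For every such mechanism there is an instance in which all agents could simultaneously obtain nearly their full value, yet they receive on average only about a $1/n$ fraction of it.*

No anonymity, continuity, or non-bossiness is assumed, and the mechanism may use lotteries and payments. The Fisher market mechanism is non-wasteful as a map from reports to allocations. Within this class, therefore, moving from Nash equilibrium to dominant strategies raises the ratio from at most $2$ to $n$.

The impossibility survives small amounts of waste, although a little waste helps considerably.

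**Theorem** (informal). *Suppose an $\eta$ fraction of each good may be wasted, and let $L=\log(1/\eta)$. The optimal truthful ratio is $O(\min\{n,L\})$ and $\Omega(\min\{n,\sqrt{L/\log L}\})$. If waste is instead forbidden only for goods wanted by at most $s\le n$ agents, the optimal ratio is $\Theta(s)$.*

In particular, a ratio independent of $n$ is possible if and only if the permitted waste is bounded away from zero.

The reason for the lower bound is as follows. To stop an agent from taking a good that she barely wants, Partial Allocation reduces her share of everything else. Her choice then depends on all of her values together. We show that a non-wasteful mechanism cannot create this kind of dependence. When reports are exponentially distributed, each fully allocated good gives one linear equation relating the utilities of the $n$ agents. Any $n$ goods give enough equations to eliminate their joint effect.

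An agent's utility is therefore a low-degree polynomial in the set of goods she wants, and such a polynomial barely reacts to a sparse random set. We construct instances in which every agent's interests look sparse and random given the other reports. There the mechanism cannot favor the one agent who needs a good over the $n-1$ agents who slightly like it.

### 1.2 Related Work

The closest works are [3] and [7]. Cole, Gkatzelis, and Goel also showed that no truthful mechanism guarantees every agent more than $(n+1)/(2n)$ of her equilibrium value. We know of no earlier superconstant lower bound for the NSW of truthful non-wasteful mechanisms for divisible goods. Abebe et al. [1] used sampling to turn Partial Allocation into a mechanism that matches every agent. Guo and Conitzer [10] and Han et al. [11] studied truthful approximation of normalized utilitarian welfare.

Truthfulness together with Pareto efficiency leads to dictatorship results in exchange economies [14, 16]. Non-wastefulness is far weaker than Pareto efficiency: when all values are positive, every complete allocation is non-wasteful. In cake cutting with piecewise uniform valuations, truthful, fair, and efficient mechanisms exist [5], and Maya and Nisan [13] analyzed the non-wasteful ones for two agents. Bu, Song, and Tao [4] ruled out deterministic truthful proportional cake cutting for piecewise constant valuations. That obstruction disappears for homogeneous goods, which can be divided equally.

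Our conclusion, that nothing beats treating the goods separately, parallels the Nisan–Ronen theorem for scheduling. That theorem was proved by Christodoulou, Koutsoupias, and Kovács [6], and very recently extended to fractional and randomized mechanisms [2, 12, 18]. These results concern makespan and do not address the question studied here. Hiding a few important items among many unimportant ones is an idea used in [6]. We know [2, 12, 18] only through their statements, and claim no priority over them for any technique the proofs may share.

Three other ingredients have classical sources. Alternating sums over a cube of reports are used to rule out budget balance [17]. Markov's inequality is used to bound the sensitivity of low-degree polynomials [15]. Giving a surplus to an agent whose report is ignored is a known way to balance a budget [9].

## 2 Preliminaries

There are agents $N=\{1,\dots,n\}$, with $n\ge2$, and divisible goods $M=\{1,\dots,m\}$ in unit supply. A *profile* is a matrix $v\in\mathbb R_{\ge0}^{n\times m}$. An *allocation* is a matrix $x\ge0$ with $\sum_i x_{ij}\le1$ for every $j$. We write
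$$u_i(x_i)=\sum_j v_{ij}x_{ij},\qquad v_i(S)=\sum_{j\in S}v_{ij},\qquad \mathrm{NSW}(x)=\Big(\prod_i u_i(x_i)\Big)^{1/n}.$$

A *mechanism* for $n$ agents specifies, for every $m$, a measurable map $v\mapsto x(v)$. In our lower bounds it may also charge payments $\pi_i(v)$. The mechanisms we construct charge none. A mechanism is *truthful* if, for all $i$, $v$, and $v_i'$,
$$v_i\cdot x_i(v)-\pi_i(v)\ \ge\ v_i\cdot x_i(v_i',v_{-i})-\pi_i(v_i',v_{-i}).$$
Its *approximation ratio* is the supremum of $\max_y\mathrm{NSW}(y)/\mathrm{NSW}(x(v))$ over all $m$ and all profiles in which every agent values some good. Payments do not enter the NSW.

**Definition 2.1 (Waste).** Agent $i$ *claims* good $j$ if she reports $v_{ij}>0$. The *waste* of a good with at least one claimant is $1-\sum_{i:\,v_{ij}>0}x_{ij}(v)$. A mechanism is *$\eta$-wasteful* if this quantity is always at most $\eta$, and *non-wasteful* if it is always $0$. It is *complete* if $\sum_i x_{ij}(v)=1$ for all $v$ and $j$.

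We use three published results.

**Market equilibrium [8].** Suppose every agent values some good, and $y$ maximizes the NSW. Then there are prices $p_j\ge0$, summing to the number of agents, such that each $y_i$ is a best bundle for $i$ among those of cost at most $1$.

**Partial Allocation [7].** There is a truthful mechanism without payments that gives each agent $f_iy_i$, where $y$ maximizes the NSW and $f_i\in[1/e,1]$. We will run it on subsets of the agents and goods. Agents who claim none of those goods are dropped and get nothing, and $y$ is chosen so that nobody receives a good she does not claim. These conventions preserve truthfulness.

**Markov's polynomial inequality** (see [15]). If a real polynomial $\phi$ of degree at most $d$ maps $[0,1]$ into an interval of length $\ell$, then $|\phi'|\le d^2\ell$ on $[0,1]$.

## 3 Non-Wasteful Mechanisms

The *Equal Division* mechanism splits each good equally among its claimants, so it is non-wasteful. An agent's share of a good depends on her report only through whether she claims it, and is zero if she does not. Hence the mechanism is truthful. It gives agent $i$ at least $v_i(M)/n$, so its ratio is at most $n$. Our main theorem says that this is optimal.

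**Theorem 3.1.** *Every truthful non-wasteful mechanism for $n$ agents with additive valuations has approximation ratio at least $n$, even if it uses payments.*

We prove a stronger statement. Call a profile *$\varepsilon$-disjoint* if there are pairwise disjoint sets $K_1,\dots,K_n$ of goods with $v_i(K_i)\ge(1-\varepsilon)v_i(M)>0$ for all $i$. Let $r_i(v)=u_i(x_i(v))/v_i(M)$ be the fraction of her total value that the mechanism gives agent $i$.

**Theorem 3.2.** *Let $n\ge2$, $0<\varepsilon<1$, $T=\lceil10n^4/\varepsilon\rceil$, and $m=(n+1)T^{n+3}$. There is a distribution on $\varepsilon$-disjoint profiles with $m$ goods under which every truthful $\eta$-wasteful mechanism with $\eta\le T^{-12n^2}$ satisfies*
$$\mathbb E\sum_i r_i(v)\le1+\varepsilon .$$

*Proof (of Theorem 3.1).* By Theorem 3.2, some $\varepsilon$-disjoint profile has $\sum_i r_i\le1+\varepsilon$. The geometric mean of the $r_i$ is then at most $(1+\varepsilon)/n$. Allocating the sets $K_i$ makes the corresponding mean at least $1-\varepsilon$. The ratio is thus at least $n(1-\varepsilon)/(1+\varepsilon)$, and $\varepsilon$ is arbitrary. ∎

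The next three subsections prove Theorem 3.2. Throughout, fix a truthful $\eta$-wasteful mechanism.

### 3.1 Non-Wasteful Mechanisms: Low Degree

Let $U_i(v)$ be the utility $v_i\cdot x_i(v)-\pi_i(v)$, shifted by a function of $v_{-i}$ so that $U_i(0,v_{-i})=0$. Truthfulness gives
$$U_i(v_i',v_{-i})\ \ge\ U_i(v)+(v_i'-v_i)\cdot x_i(v).\tag{1}$$
So $U_i$ is convex in $v_i$, with subgradient $x_i(v)\in[0,1]^m$. In particular, it is nondecreasing and $1$-Lipschitz in each $v_{ij}$, and $0\le U_i(v)\le v_i(M)$.

We now smooth the reports. Let $Z_{ij}$ be independent exponential variables of mean $1$. Given a matrix $\mu\ge0$, put $v_{ij}=\mu_{ij}Z_{ij}$ and define
$$G_i(\mu)=\mathbb E\,U_i(v),\qquad X_{ij}(\mu)=\begin{cases}\mathbb E\,x_{ij}(v)&\text{if }\mu_{ij}>0,\\0&\text{if }\mu_{ij}=0.\end{cases}$$
The function $G_i$ is nondecreasing and $1$-Lipschitz in each $\mu_{ij}$. The bound on waste gives
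$$\sum_k X_{kj}(\mu)=\mathbf 1[\text{column $j$ of $\mu$ is nonzero}]-W_j(\mu),\qquad 0\le W_j\le\eta.\tag{2}$$

For a function $f$ of $\mu$, let $\Delta_{ij}f(\mu)$ be $f(\mu)$ minus the value of $f$ after entry $(i,j)$ is set to zero. These operators commute, and $\Delta_{ij}\Delta_{ij}=\Delta_{ij}$.

**Lemma 3.3.** $\Delta_{ij}G_i(\mu)=\mu_{ij}X_{ij}(\mu)$.

*Proof.* Both sides vanish if $\mu_{ij}=0$. Otherwise fix all reports except $v_{ij}$, and view $U_i$ and $x_{ij}$ as functions of that coordinate. By (1), $U_i(t)-U_i(0)=\int_0^t x_{ij}(\tau)\,d\tau$. The expectation of this at $t=\mu_{ij}Z_{ij}$ is
$$\int_0^\infty x_{ij}(\tau)\,e^{-\tau/\mu_{ij}}\,d\tau=\mu_{ij}\,\mathbb E\,x_{ij}(\mu_{ij}Z_{ij}).$$
Now average over the other reports. ∎

The following lemma is the structural core of the paper. For a non-wasteful mechanism, its right-hand side is zero.

**Lemma 3.4.** *For every agent $i$, every matrix $\mu$, and every set $J$ of $n$ goods,*
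$$\Big|\Big(\prod_{j\in J}\Delta_{ij}\Big)G_i(\mu)\Big|\ \le\ 4^{n^2}\sqrt\eta\ \max_{j\in J}\mu_{ij}.$$

*Proof.* Assume $\mu_{ij}>0$ for all $j\in J$, since otherwise the left side is zero. Let $w=\max_{j\in J}\mu_{ij}$ and
$$Q=\{(k,j):k\ne i,\ j\in J,\ \mu_{kj}>0\}.$$
For $A\subseteq Q$, let $\mu^A$ be $\mu$ with the entries in $Q\setminus A$ set to zero, and put
$$\Delta^A=\prod_{j\in J}\Delta_{ij}\prod_{(k,j)\in A}\Delta_{kj},\qquad f_k^A=\Delta^AG_k(\mu^A).$$
For each entry of $Q$, write the identity operator as $\Delta_{kj}$ plus the operator that sets that entry to zero. Expanding the product gives
$$\Big(\prod_{j\in J}\Delta_{ij}\Big)G_i(\mu)=\sum_{A\subseteq Q}f_i^A.\tag{3}$$

Fix $A$ and $j\in J$. We apply $\Delta^A$ to (2) at $\mu^A$. This is an alternating sum over $2^{n+|A|}$ matrices $\nu$, and the terms of (2) behave as follows.

- If $k=i$ or $(k,j)\in A$, then $X_{kj}(\nu)=\Delta_{kj}G_k(\nu)/\mu_{kj}$ for each of these matrices. This is Lemma 3.3 when $\nu_{kj}=\mu_{kj}$, and both sides vanish when $\nu_{kj}=0$. Since $\Delta_{kj}$ is idempotent, $\Delta^AX_{kj}(\mu^A)=f_k^A/\mu_{kj}$.
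- For every other $k$, we have $X_{kj}(\nu)=0$ throughout.
- The indicator in (2) is annihilated by $\Delta_{ij'}$ for any $j'\in J\setminus\{j\}$.

Therefore
$$\Big|\frac{f_i^A}{\mu_{ij}}+\sum_{k:\,(k,j)\in A}\frac{f_k^A}{\mu_{kj}}\Big|\ \le\ 2^{n+|A|}\eta\qquad\text{for all }j\in J.\tag{4}$$

We have $n$ such relations and only $n-1$ unknowns $f_k^A$ with $k\neq i$, so we can eliminate those unknowns. Choose a nonzero $z\in\mathbb R^J$ with
$$\sum_{j:\,(k,j)\in A}z_j/\mu_{kj}=0\qquad\text{for every }k\ne i.$$
Scale it so that $\max_j|z_j|/\mu_{ij}=1$, and let $j^*$ attain this maximum. Then $|z_j|\le w$ for all $j$. Combining the relations (4) with coefficients $z_j$ yields
$$\Big|\sum_{j\in J}\frac{z_j}{\mu_{ij}}\Big|\cdot|f_i^A|\ \le\ nw\,2^{n+|A|}\eta.\tag{5}$$

The first factor may vanish, so we perturb it. For $\theta>0$, replace $\mu_{ij^*}$ by $\mu_{ij^*}/(1+\theta)$. The other rows are unchanged, so (5) holds for the new matrix with the same $z$ and $w$. The sum in the first factor changes by exactly $\theta$ in absolute value. That factor is therefore at least $\theta/2$ for one of the two matrices. By the Lipschitz property, $f_i^A$ differs between them by at most $2^{n+|A|}\theta w$. In either case, the original matrix satisfies
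$$|f_i^A|\le2^{n+|A|}\,w\,(2n\eta/\theta+\theta).$$

Take $\theta=\sqrt\eta$, or let $\theta\to0$ if $\eta=0$. Since $\sum_A2^{|A|}\le3^{n(n-1)}$, the sum in (3) is at most $3^{n(n-1)}2^n(2n+1)\sqrt\eta\,w$ in absolute value. For $n\ge2$ this is at most $4^{n^2}\sqrt\eta\,w$. ∎

Interactions among $n-1$ goods can occur, so the number $n$ in the lemma is best possible.

**Example 3.5.** Take $n\ge3$ agents and $n-1$ goods, and start from Equal Division. Suppose every agent $k<n$ claims good $k$, and agent $n$ claims all goods. In that case, let $k$ be the good that agent $n$ values least, and transfer $1/n$ of it from her to agent $k$. The mechanism is non-wasteful. It is truthful because agent $n$ can avoid the transfer only by giving up her whole share of some good, and agent $k$ can only lose the transfer by not claiming good $k$. The utility of agent $n$ contains the term $-\frac1n\min_{k<n}v_{nk}$.

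### 3.2 Non-Wasteful Mechanisms: Sparse Reports

We next show that an agent's share of a good hardly depends on a sparse random set of her other values.

Fix an agent $i$, the other rows $\mu_{-i}$, and numbers $w_1,\dots,w_m\in[\sigma,R\sigma]$, where $\sigma>0$ and $R\ge1$. For $S\subseteq M$, let $F(S)$ be the value of $G_i$ when row $i$ equals $w_j$ on $S$ and zero elsewhere. Put
$$Y_j(S)=\frac{F(S\cup\{j\})-F(S\setminus\{j\})}{w_j}.$$
By Lemma 3.3, $Y_j(S)$ equals $X_{ij}$ when row $i$ is supported on $S\cup\{j\}$. Thus $Y_j(S)\in[0,1]$.

**Lemma 3.6.** *Let $0<\delta\le1/2$, and suppose $4^{n^2}m^nR\sqrt\eta\le\delta/4$. Let $S$ be a random set that contains the goods independently, each with probability at most $\delta$.*

*(a) For every good $j$, $\ |\mathbb E\,Y_j(S)-Y_j(\emptyset)|\le2n^2\delta$.*

*(b) Let $B$ and $D$ be disjoint sets of goods on which $w_j=\sigma$. Suppose $S$ never meets $D$, and all goods of $B$ have the same inclusion probability. Then*
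$$\sum_{j\in B}\mathbb E\,Y_j(S\cup D)\ \ge\ \sum_{j\in B}Y_j(\emptyset)-4n^2\delta|B|-n^2|D|.$$

*Proof.* Divide $F$ and the $w_j$ by $\sigma$, so that $1\le w_j\le R$.

We first approximate $F$ by a polynomial. Write $F(I)=\sum_{A\subseteq I}\widehat F(A)$ by Möbius inversion, and let $P(I)$ be the sum of the terms with $|A|<n$. Then $P$ is a multilinear polynomial of degree less than $n$ in the indicator vector of $I$.

Group the omitted terms according to the set $J$ of the $n$ smallest elements of $A$. With $I'=\{l\in I:l>\max J\}$, the group of $J$ sums to
$$\sum_{A'\subseteq I'}\widehat F(J\cup A')=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(I'\cup J').$$
By Lemma 3.4, this is at most $4^{n^2}R\sqrt\eta$ in absolute value. There are at most $m^n$ groups, so $|F-P|\le\delta/4$ everywhere. Define $\widetilde Y_j$ from $P$ as $Y_j$ was defined from $F$. Then $|\widetilde Y_j-Y_j|\le\delta/2$.

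(a) For $t\in[0,1]$, multiply all inclusion probabilities by $t/\delta$, and let $\phi(t)$ be the resulting expectation of $\widetilde Y_j$. This is a polynomial of degree less than $n$, with values in an interval of length $1+\delta$. Markov's polynomial inequality gives $|\phi(\delta)-\phi(0)|\le n^2\delta(1+\delta)$. Returning from $\widetilde Y_j$ to $Y_j$ adds at most $\delta$, and the total is at most $2n^2\delta$.

(b) Assume $B\ne\emptyset$, and let $\lambda$ be the inclusion probability on $B$. Let $S_t$ be distributed as $S$, except that goods of $B$ are included with probability $t$. Put
$$\psi(t)=\mathbb E\,[P(S_t\cup D)-P(S_t)].$$
Adding $D$ increases $F$ by between $0$ and $|D|$. Hence $\psi$ maps $[0,1]$ into an interval of length $|D|+\delta$, and it has degree less than $n$. By multilinearity and Markov's polynomial inequality,
$$\sum_{j\in B}\mathbb E\,[\widetilde Y_j(S\cup D)-\widetilde Y_j(S)]=\psi'(\lambda)\ \ge\ -n^2(|D|+\delta).$$
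Replacing $\widetilde Y_j$ by $Y_j$ loses at most $\delta|B|$, and applying (a) loses at most $2n^2\delta|B|$. Since $|B|\ge1$, the claim follows. ∎

### 3.3 Non-Wasteful Mechanisms: The Hard Instances

*Proof (of Theorem 3.2).* Set
$$\delta=\frac1T,\qquad q=\frac{\delta^n}{n+1},\qquad R=\frac{T^2}{q}.$$
Then $qm=T^3$. We have $m\le T^{n+4}$, $R\le T^{n+3}$, and $4\le T$. Hence
$$4T\cdot4^{n^2}m^nR\ \le\ T^{2n^2+5n+5}\ \le\ T^{6n^2},$$
so the hypothesis of Lemma 3.6 holds whenever $\eta\le T^{-12n^2}$.

**The distribution.** Each agent is *interested* in each good independently with probability $\delta$. A good in which all agents are interested receives an independent uniform label from $\{0,1,\dots,n\}$. Let $K_k$ be the set of goods with label $k$, so that $\mathbb E|K_k|=qm$. Define
$$b_{ij}=\begin{cases}R&\text{if }j\in K_i,\\ 1&\text{if $i$ is interested in $j$ and }j\notin K_i,\\ 0&\text{otherwise.}\end{cases}$$
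Each agent also receives an independent scale $\sigma_i=(TR)^{h_i}$, with $h_i$ uniform in $\{1,\dots,T\}$. The scales are needed only to handle payments. Finally, let $\mu_{ij}=\sigma_ib_{ij}$ and $v_{ij}=\mu_{ij}Z_{ij}$.

With high probability, nearly all of agent $i$'s value lies in $K_i$. The other agents' reports do not distinguish $K_i$ from $K_0$, and the agents cannot all receive much of $K_0$. We now make this argument precise.

**Step 1: one agent's row, given the others.** Fix $i$, and condition on $b_{-i}$ and on all scales. The entries of row $i$ remain independent, and there are three kinds of goods.

- Let $D$ be the set of goods where another agent has entry $R$. Here $b_{ij}=1$.
- Let $C$ be the set of goods where all other agents have entry $1$. Here $j\in K_0$ and $j\in K_i$ each have probability $\lambda/2$, and otherwise $b_{ij}=0$, where
$$\lambda=\frac{2q}{2q+\delta^{n-1}(1-\delta)}\le\delta .$$
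The inequality holds because $2q\le\delta^n$.
- On every remaining good, $b_{ij}=1$ with probability $\delta$, and $b_{ij}=0$ otherwise.

For $t>0$, let $te_j$ be the row with $t$ in position $j$ and zeros elsewhere. Taking unconditional expectations, define
$$\Gamma_i(t)=\frac1{qm}\,\mathbb E\sum_{j\in K_0}X_{ij}(te_j,\mu_{-i})=\frac1{qm}\,\mathbb E\sum_{j\in K_i}X_{ij}(te_j,\mu_{-i}).\tag{6}$$
The two expressions agree because, given the other rows, each good is equally likely to be in $K_0$ and in $K_i$. They do not involve $\sigma_i$. Since $0\le\Gamma_i\le1$, telescoping over $h_i$ gives
$$\mathbb E\,\Gamma_i(TR\sigma_i)\le\mathbb E\,\Gamma_i(\sigma_i)+\delta.\tag{7}$$

**Step 2: the supply of $K_0$ bounds the $\Gamma_i$.** Under the conditioning of Step 1, generate row $i$ in two stages. First choose $w_j$ uniformly from $\{\sigma_i,R\sigma_i\}$, independently for $j\in C$, and put $w_j=\sigma_i$ elsewhere. Then draw $S\subseteq M\setminus D$, including goods of $C$ with probability $\lambda$ and the other goods with probability $\delta$. Row $i$ is $w$ restricted to $S\cup D$.

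Let $B=\{j\in C:w_j=\sigma_i\}$, so that $K_0=S\cap B$. Condition also on $w$. Since $Y_j$ does not depend on whether $j\in S$, Lemma 3.6(b) gives
$$\mathbb E\sum_{j\in K_0}X_{ij}(\mu)=\lambda\sum_{j\in B}\mathbb E\,Y_j(S\cup D)\ \ge\ \lambda\sum_{j\in B}X_{ij}(\sigma_ie_j,\mu_{-i})-4n^2\delta\lambda|B|-n^2\lambda|D|.$$
Now remove the conditioning. We have $\mathbb E\,\lambda|B|=qm$, $\mathbb E|D|=(n-1)qm$, and $\lambda\le\delta$. Using $n^2(n+3)\le3n^3$, we get
$$\frac1{qm}\,\mathbb E\sum_{j\in K_0}X_{ij}(\mu)\ \ge\ \mathbb E\,\Gamma_i(\sigma_i)-3n^3\delta .$$
Sum over $i$. Since $\sum_iX_{ij}\le1$ for each good,
$$\sum_i\mathbb E\,\Gamma_i(\sigma_i)\le1+3n^4\delta.\tag{8}$$

**Step 3: $\Gamma_i$ bounds the value of agent $i$.** Apply (1) with $v_i'=Tv_i$, and use $U_i\ge0$. This gives $(T-1)\,u_i(x_i(v))\le U_i(Tv_i,v_{-i})$. Given $\mu$, the expected value of agent $i$ is therefore at most $G_i(T\mu_i,\mu_{-i})/(T-1)$.

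Condition as in Step 1, and now define $F$ with $w_j=TR\sigma_i$ for all $j$. Removing the entries outside $K_i$ from row $T\mu_i$ lowers $G_i$ by at most $T\sigma_im$. Adding the goods of $K_i$ one at a time, starting from $F(\emptyset)=0$, we obtain
$$G_i(T\mu_i,\mu_{-i})\ \le\ T\sigma_im+TR\sigma_i\sum_{j\in K_i}Y_j\big(K_i\cap\{1,\dots,j-1\}\big).$$
The set $K_i\cap\{1,\dots,j-1\}$ is independent of the event $j\in K_i$, and Lemma 3.6(a) applies to it. By the second expression in (6), and since $1/(Rq)=\delta^2$,
$$\mathbb E\,\frac{u_i(x_i(v))}{\sigma_iRqm}\ \le\ \frac{\mathbb E\,\Gamma_i(TR\sigma_i)+2n^2\delta+\delta^2}{1-\delta}.$$
Sum over $i$, and apply (7), (8), and $2n^3+2n\le2n^4$:
$$\mathbb E\sum_i\frac{u_i(x_i(v))}{\sigma_iRqm}\ \le\ \frac{1+5n^4\delta}{1-\delta}.\tag{9}$$

**Step 4: the profile is usually $\varepsilon$-disjoint.** Let $\mathcal E$ be the event that every agent satisfies
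$$v_i(K_i)\ge(1-\delta)\,\sigma_iRqm\qquad\text{and}\qquad v_i(M\setminus K_i)\le\delta\,\sigma_iRqm .$$
The variable $v_i(K_i)/(\sigma_iR)$ has mean $qm=\delta^{-3}$ and variance at most $2qm$. By Chebyshev's inequality, the first condition fails for agent $i$ with probability at most $2\delta$. The nonnegative variable $v_i(M\setminus K_i)/\sigma_i$ has mean at most $m=\delta^2Rqm$, so the second condition fails with probability at most $\delta$. Thus $\Pr[\mathcal E]\ge1-3n\delta$.

The required distribution is the one above conditioned on $\mathcal E$. It does not depend on the mechanism. Its profiles are $\delta$-disjoint, and hence $\varepsilon$-disjoint. By (9) and $\delta\le\varepsilon/(10n^4)$,
$$\mathbb E\Big[\sum_ir_i\ \Big|\ \mathcal E\Big]\ \le\ \frac{1+5n^4\delta}{(1-\delta)^2(1-3n\delta)}\ \le\ \frac{1+\varepsilon/2}{1-\varepsilon/20}\ \le\ 1+\varepsilon .\qquad∎$$

### 3.4 Non-Wasteful Mechanisms: Weights and Randomization

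Theorem 3.2 also settles the weighted objective considered in [3].

**Corollary 3.7.** *Let $\beta_1,\dots,\beta_n>0$ sum to $1$. For the objective $\prod_iu_i^{\beta_i}$, the optimal ratio of truthful non-wasteful mechanisms is exactly $\prod_i\beta_i^{-\beta_i}$.*

*Proof.* Dividing each good among its claimants in proportion to their weights is truthful and non-wasteful, and gives $r_i\ge\beta_i$. Conversely, the weighted AM–GM inequality gives $\prod_i(r_i/\beta_i)^{\beta_i}\le\sum_ir_i$. This is at most $1+\varepsilon$ on some $\varepsilon$-disjoint profile. Let $\varepsilon\to0$. ∎

**Corollary 3.8.** *Suppose a randomized mechanism is truthful in expectation and outputs only non-wasteful allocations. Then its ratio for expected NSW is at least $n$. This holds for both divisible and indivisible goods.*

*Proof.* The expected allocation and payments form a truthful non-wasteful mechanism. By concavity, the expected NSW is at most the NSW of the expected allocation. The allocation $(K_1,\dots,K_n)$ used as the benchmark splits no good. ∎

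## 4 Mechanisms with Limited Waste

We now relax non-wastefulness, first to completeness and then quantitatively.

### 4.1 Limited Waste: Complete Allocations

**Theorem 4.1.** *There is a deterministic, truthful, complete mechanism without payments whose ratio is at most $en/(n-1)$.*

*Proof.* For each agent $k$, run Partial Allocation on $N\setminus\{k\}$ and give everything left over to $k$. Output the average of these $n$ allocations. In each of them, an agent either faces Partial Allocation or has no influence on her bundle. The average is therefore truthful, and it is complete.

Let $u_i^*$ be agent $i$'s value in an optimal allocation, and let $u_i^k$ be her value in an optimal allocation for $N\setminus\{k\}$. The mechanism gives her at least
$$\frac1{en}\sum_{k\ne i}u_i^k\ \ge\ \frac{n-1}{en}\prod_{k\ne i}(u_i^k)^{1/(n-1)}.$$
Multiply over $i$, and use $\prod_{i\ne k}u_i^k\ge\prod_{i\ne k}u_i^*$ for each $k$. ∎

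### 4.2 Limited Waste: Upper Bound

To reduce waste, we run Partial Allocation only on goods whose leftovers are likely to find a claimant. The agents who identify these goods must be different from those who buy them and from those who receive the leftovers.

**Definition 4.2 (Witness Mechanism).** Fix an integer $k\ge1$. Assign each agent one of three roles: *buyer*, *witness*, or *receiver*. A good is *listed* if at least $k$ witnesses claim it.

1. Divide every unlisted good, and half of every listed good, equally among its claimants.
2. Run Partial Allocation on the buyers and the listed goods, and give each buyer half of her resulting bundle.
3. Divide what remains of each listed good equally among the receivers who claim it. If there are none, discard it.

The mechanism outputs the average of these allocations over all $3^n$ role assignments.

**Theorem 4.3.** *The Witness Mechanism is truthful and $2^{-k}$-wasteful. It wastes none of any good with fewer than $k$ claimants. Its ratio is at most $12k+120e$.*

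*Proof.* We view the roles as independent and uniformly random.

*Truthfulness.* Fix the roles. For a witness or a receiver, her share of good $j$ depends on her report only through whether she claims $j$, and is zero if she does not. Truthful reporting is therefore optimal. A buyer cannot affect which goods are listed, and truthful reporting maximizes her value from each of Steps 1 and 2. Averaging over roles preserves truthfulness.

*Waste.* A good is wasted only if at least $k$ of its claimants are witnesses and none is a receiver. Condition on which of its claimants are buyers. If at least $k$ claimants remain, they are all witnesses with probability at most $2^{-k}$. If fewer remain, the good is not listed.

*Approximation.* Let $y$ be an optimal allocation, let $u_i^*=u_i(y_i)$, and let $u_i$ be agent $i$'s value in the mechanism. Call a good *popular* if it has more than $3k$ claimants. If popular goods supply less than half of $u_i^*$, then Step 1 alone gives $u_i\ge u_i^*/(12k)$.

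For each role assignment, let $p$ be the equilibrium prices of the market used in Step 2, with $p_j=0$ on unlisted goods. Define
$$c_i=\sum_jp_jy_{ij},\qquad V_i=\frac{\mathbf 1[i\text{ is a buyer}]}{u_i^*}\sum_{j\text{ listed}}v_{ij}y_{ij}\ \in[0,1].$$
The prices sum to at most the number of buyers, so $\sum_i\mathbb E\,c_i\le n/3$.

Suppose popular goods supply at least half of $u_i^*$. A binomial variable with parameters $3k$ and $1/3$ has median $k$. Hence, given that $i$ is a buyer, each popular good is listed with probability at least $1/2$. It follows that $\mathbb E\,V_i\ge1/12$.

As a buyer, agent $i$ can afford the listed part of $y_i$ scaled by $1/(1+c_i)$. Step 2 gives her at least $1/(2e)$ of her equilibrium value. By the Cauchy–Schwarz inequality and $V_i\le1$,
$$\frac{u_i}{u_i^*}\ \ge\ \frac1{2e}\,\mathbb E\,\frac{V_i}{1+c_i}\ \ge\ \frac1{2e}\cdot\frac{(\mathbb E\,V_i)^2}{\mathbb E\,V_i+\mathbb E\,c_i}.$$

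In both cases, $u_i^*/u_i\le12k+2e(12+144\,\mathbb E\,c_i)$. The arithmetic mean of these bounds is at most $12k+120e$, and the AM–GM inequality completes the proof. ∎

Drawing a single role assignment at random gives a polynomial-time mechanism with the same expected allocation, and it is truthful for every draw.

### 4.3 Limited Waste: Lower Bound

**Theorem 4.4.** *Let $1\le s\le n$. Suppose a truthful mechanism wastes at most a $(20s^4)^{-12s^2}$ fraction of every good that has at most $s$ claimants. Then its ratio is at least $s/6$, even if it uses payments.*

*Proof.* Assume $s>6$, since otherwise there is nothing to prove. Partition the agents as evenly as possible into $g=\lceil n/s\rceil\le2n/s$ groups. Each group has between $2$ and $s$ members. Give each group its own set of goods, worthless to all other agents. Independently for each group, draw its values from the distribution of Theorem 3.2 with $\varepsilon=1/2$.

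Fix the values outside a group of size $d$. On that group and its goods, the mechanism induces a truthful $d$-agent mechanism with waste at most $(20d^4)^{-12d^2}$. By Theorem 3.2, the expected sum of the $r_i$ in the group is at most $3/2$.

Summing over the groups, some $\frac12$-disjoint profile has $\sum_ir_i\le3g/2\le3n/s$. The geometric mean of the $r_i$ is then at most $3/s$, while an optimal allocation makes it at least $1/2$. ∎

**Corollary 4.5.**

*(a) Let $0<\eta\le1/4$ and $L=\log_2(1/\eta)$. The optimal ratio of truthful $\eta$-wasteful mechanisms is*
$$\Omega\Big(\min\big\{n,\sqrt{L/\log L}\big\}\Big)\qquad\text{and}\qquad O\big(\min\{n,L\}\big).$$

*(b) Let $1\le s\le n$. The optimal ratio of truthful mechanisms that waste none of any good with at most $s$ claimants is $\Theta(s)$.*

*Proof.* For the upper bound in (a), use Equal Division, or Theorem 4.3 with $k=\lceil L\rceil$. For the lower bound, apply Theorem 4.4 with the largest $s\le n$ such that $12s^2\log_2(20s^4)\le L$. If there is no such $s$, then $L$ is bounded and the claim is trivial. For (b), use Theorem 4.3 with $k=s+1$, together with Theorem 4.4. ∎

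## 5 Discussion

For additive valuations, a truthful mechanism that wastes nothing cannot improve on Equal Division in the worst case. The same lower bound holds for every valuation class that contains the additive valuations, including the CES and concave classes studied in [3]. Some waste is therefore necessary for a guarantee like that of Partial Allocation. Likewise, the equilibrium guarantees of [3] cannot be obtained in dominant strategies by any non-wasteful mechanism.

Three questions remain open. The bounds in Corollary 4.5(a) leave the exponent of $\log(1/\eta)$ between $1/2$ and $1$. Our hard instances use $(n/\varepsilon)^{O(n)}$ goods, and we do not know the optimal ratio when the number of goods is polynomial in $n$. Finally, our argument does not apply to mechanisms designed only for Leontief valuations.

## References

[1] R. Abebe, R. Cole, V. Gkatzelis, and J. D. Hartline. A truthful cardinal mechanism for one-sided matching. *SODA*, 2020. arXiv:1903.07797.

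[2] G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, and C. Schecker. Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642, 2026.

[3] S. Brânzei, V. Gkatzelis, and R. Mehta. Nash social welfare approximation for strategic agents. *EC*, 2017. arXiv:1607.01569.

[4] X. Bu, J. Song, and B. Tao. On existence of truthful fair cake cutting mechanisms. *Artificial Intelligence* 319, 2023.

[5] Y. Chen, J. K. Lai, D. C. Parkes, and A. D. Procaccia. Truth, justice, and cake cutting. *Games and Economic Behavior* 77, 2013.

[6] G. Christodoulou, E. Koutsoupias, and A. Kovács. A proof of the Nisan–Ronen conjecture. *STOC*, 2023. arXiv:2301.11905.

[7] R. Cole, V. Gkatzelis, and G. Goel. Mechanism design for fair division: allocating divisible items without payments. *EC*, 2013. arXiv:1212.1522.

[8] E. Eisenberg and D. Gale. Consensus of subjective probabilities: the pari-mutuel method. *Annals of Mathematical Statistics* 30, 1959.

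[9] B. Faltings. A budget-balanced, incentive-compatible scheme for social choice. *AMEC*, 2004.

[10] M. Guo and V. Conitzer. Strategy-proof allocation of multiple items between two agents without payments or priors. *AAMAS*, 2010.

[11] L. Han, C. Su, L. Tang, and H. Zhang. On strategy-proof allocation without payments or priors. *WINE*, 2011.

[12] Y. Li. Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134, 2026.

[13] A. Maya and N. Nisan. Incentive compatible two player cake cutting. *WINE*, 2012. arXiv:1210.0155.

[14] T. Momi. Efficient and strategy-proof allocation mechanisms in economies with many goods. *Theoretical Economics* 12, 2017.

[15] N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. *Computational Complexity* 4, 1994.

[16] J. Schummer. Strategy-proofness versus efficiency on restricted domains of exchange economies. *Social Choice and Welfare* 14, 1997.

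[17] M. Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. *Econometrica* 48, 1980.

[18] W. Wang, C. Xu, and Y. Zhang. Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.
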